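\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathbf B}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\ccm}{ccm}

\begin{document}

\title{Centering Koebe polyhedra by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of L\'angi asserts that M\"obius transformations can move various centers of a Koebe polyhedron to the center of its midsphere. We give a short proof, based on a single computation of a Brouwer degree, for the center of the smallest enclosing ball, the centers of mass of the vertices, edges and faces, the incenter, and the circumcenter of mass. For the incenter we show that a vertex at infinity has to be permitted. One clause is proved only in part: on the Euler line we treat the parameters $\lambda\le 2/3$ and those close to $1$, but not the values in between. An example shows that the original argument for this clause uses a boundary condition that can fail.
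\end{abstract}
\maketitle

\section{Introduction}

A \emph{Koebe polyhedron} is a bounded convex polyhedron in $\R^3$ whose edges touch the unit sphere $\Sph^2$ centered at the origin $o$. Every combinatorial type of convex polyhedra has such a representative, and it is unique up to M\"obius transformations of $\Sph^2$; see \cite{BS,Schramm} and \cite[Theorem 4.13]{Ziegler}. Springborn \cite{Springborn} showed by a convexity argument that this freedom can be used to place the barycenter of the tangency points at $o$. L\'angi \cite{Langi} considered the same question for centers of the polyhedron itself.

We follow his notation. For a convex polyhedron $P$, let $\cc(P)$ be the center of the smallest ball containing $P$, let $\IC(P)$ be the set of centers of the largest balls in $P$, and let $\cm_k(P)$ be the center of mass of the $k$-skeleton. For simplicial $P$, let $\ccm(P)$ be the circumcenter of mass. If $T$ is a M\"obius transformation, $T(P)$ is the intersection of the half spaces determined by the $T$-images of the incircles of the faces. We prove the following.

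\begin{thm}\label{thm:main}
Let $P$ be a Koebe polyhedron.
\begin{itemize}
\item[(I)] For each $g\in\{\cc,\cm_0,\cm_1,\cm_2\}$ there is a M\"obius transformation $T$ such that $T(P)$ is bounded and $g(T(P))=o$.
\item[(II)] There is a M\"obius transformation $T$ such that $o\in\IC(T(P))$ and at most one vertex of $T(P)$ is at infinity.
\item[(III)] If $P$ is simplicial, there is $\lambda_P<1$ with the following property. For each $\lambda\in[0,\frac23]\cup[\lambda_P,1)$ there is a M\"obius transformation $T$ such that $T(P)$ is bounded and
\[
\lambda\cm_3(T(P))+(1-\lambda)\ccm(T(P))=o.
\]
\end{itemize}
\end{thm}

Parts (I) and (II) are the corresponding clauses of \cite[Theorem 3]{Langi} in full. The vertex at infinity in (II) is unavoidable: no bounded Koebe square pyramid has its incenter at $o$ (Remark~\ref{rem:pyramid}).

\emph{Part (III) falls short of the statement in \cite{Langi}, which covers every $\lambda\in[0,1)$.} The proof given there for this clause needs a boundary condition that fails already for the circumcenter of a tetrahedron (Remark~\ref{rem:tetra}). For $\frac23<\lambda<\lambda_P$ we have neither a proof nor a counterexample. Our references to \cite{Langi} concern its arXiv version.

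From \cite{Langi} we take the idea of regarding a center as a vector field on an ideal hyperbolic polyhedron, but none of its results. That paper writes each field in terms of the radii of the circles, follows its integral curves, and finishes with a Mayer--Vietoris argument; $\cc$, $\IC$ and $\cm_0$ are handled separately. Here one lemma serves for all centers, and (I) and (II) need only the rough shape of a degenerating polyhedron. The use of degree theory for centering goes back to Szeg\H{o} and Hersch (see \cite{Hersch} and the account in \cite{Laugesen}). Our degree count is a variant of Morse's index formula for fields that point inward on part of the boundary \cite{Morse}.

Section~\ref{sec:prelim} describes the two ways in which the polyhedron degenerates. Section~\ref{sec:degree} contains the key lemma, and Section~\ref{sec:main} the proof of Theorem~\ref{thm:main}. The two examples are in Section~\ref{sec:remarks}.

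\section{Preliminaries}\label{sec:prelim}

\subsection{Polyhedron centers}

Triangulate a simplicial polyhedron $P$ by coning its faces from an interior point or from a vertex. Then $\ccm(P)$ is the average of the circumcenters of the tetrahedra, weighted by volume \cite{TT}. Let $\phi:\bd P\to\R$ be affine on each face and equal to $|x|^2-1$ at the vertices. On a tetrahedron, the affine function interpolating $|x|^2-1$ at the vertices has gradient equal to twice the circumcenter. Hence the divergence theorem gives
\begin{equation}\label{eq:ccm}
2\vol(P)\ccm(P)=\int_{\bd P}\phi\, f ,
\end{equation}
where $f$ is the outer unit normal. In particular, the apex of the cones does not matter. Equivalent formulas appear in \cite{Akopyan,Izosimov}.

\subsection{Idea of the proof}

Let $v_1,\dots,v_n$ be the vertices of the Koebe polyhedron $P$. The planes $x\cdot v_i=1$ cut off the \emph{vertex caps} from $\Sph^2$, and the planes of the faces cut off the \emph{face caps}. Each of these two families is a packing, in which two caps touch exactly when the corresponding vertices or faces are adjacent.

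Let $\BB$ be the open unit ball. For $p\in\BB$ put $\eps=\sqrt{1-|p|^2}$ and
\[
T_p(x)=\frac{A_p(x-p)}{1-p\cdot x},\qquad\text{where}\quad A_pw=\eps w+\frac{p\cdot w}{1+\eps}\,p .
\]
The linear map $A_p$ is positive definite, and $A_p^2w=\eps^2w+(p\cdot w)p$. Expanding gives
\begin{equation}\label{eq:T}
1-T_p(x)\cdot T_p(x')=\frac{\eps^2(1-x\cdot x')}{(1-p\cdot x)(1-p\cdot x')}.
\end{equation}
Thus the projective map $T_p$ preserves $\BB$, acts on $\Sph^2$ as a M\"obius transformation, and sends $p$ to $o$.

Let $M$ be the convex hull of the tangency points and $D$ its interior. The polytope $M$ arises from $P$ by cutting off each $v_i$ along the plane $x\cdot v_i=1$. It has a \emph{vertex facet} $V_i$ in each of these planes and a \emph{face facet} in each face of $P$. Every edge of $M$ lies on one facet of each kind, and all points of $M$ other than its vertices lie in $\BB$. Let
\[
M'=M\setminus(V_1\cup\dots\cup V_n).
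\]
This set consists of $D$ and the relative interiors of the face facets.

If $p\in M'$, then $1-p\cdot x>0$ on $P$, so $P_p=T_p(P)$ is a Koebe polyhedron containing $o$. Each center $g$ therefore defines a continuous map $g(p)=g(P_p)$ on $M'$, and our task is to find a zero of this map. Replacing $P$ by some $P_p$, we assume that $o\in D$. Then the polar $P^*$ is a Koebe polyhedron with the same $M$, with the two kinds of facets interchanged.

\subsection{Basic tools}

We write $x_i=T_p(v_i)$ for the vertices of $P_p$, and $t_i=\sqrt{|x_i|^2-1}$ for their tangent lengths. By \eqref{eq:T},
\begin{equation}\label{eq:t}
t_i=\frac{\eps\sqrt{|v_i|^2-1}}{1-p\cdot v_i}.
\end{equation}
If $G$ is a facet of $M$ and $q\in G\cap\BB$, let $\nu_G(q)$ be the outer unit normal of $T_q(M)$ at the facet $T_q(G)$. Note that this facet contains $o$.

\begin{lem}\label{lem:shape}
Let $p$ vary in $M'$.
\begin{itemize}
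\item[(A)] If $p\to q\in V_1\cap\BB$, then $|x_1|\to\infty$ and $x_1/|x_1|\to\nu=\nu_{V_1}(q)$. The other vertices have finite limits.
\item[(B)] If $p\to e$, the tangency point of the edge $[v_1,v_2]$, then $e_p=T_p(e)\to e$, and
\[
x_1=e_p+t_1u,\qquad x_2=e_p-t_2u
\]
for a unit vector $u\perp e_p$. Moreover, $1/t_1,1/t_2=O(\eps)$, while $x_i\to-e$ and $t_i\asymp\eps$ for $i\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
(A) By \eqref{eq:T}, the facet $T_p(V_1)$ lies in the plane $x\cdot x_1=1$, and this plane converges to the plane through $o$ with outer normal $\nu$. For $i\ne1$ we have $q\cdot v_i<1$, because the vertex caps form a packing.

(B) As $p\to e$, the map $A_p$ tends to the orthogonal projection onto $\R e$. Hence
\begin{equation}\label{eq:collapse}
T_p(x)\to-e\quad\text{uniformly on compact subsets of }\{x: x\cdot e<1\}.
\end{equation}
With \eqref{eq:t}, this proves the claims for $i\geq3$. The plane $x\cdot e=1$ meets the polytope $M$ only at $e$, so $|p-e|=O(1-p\cdot e)$. Therefore
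\[
\eps^2=2(1-p\cdot e)-|p-e|^2\sim2(1-p\cdot e).
\]
Now \eqref{eq:T} gives $e_p\cdot T_p(o)\to-1$, and since $T_p(o)=-p$, we get $e_p\to e$. For $i=1,2$ we have $1-p\cdot v_i=(e-p)\cdot v_i=O(\eps^2)$, so $1/t_i=O(\eps)$ by \eqref{eq:t}. The formulas for $x_1,x_2$ express that $[x_1,x_2]$ touches $\Sph^2$ at $e_p$.
\end{proof}

We refer to these two limits, with any numbering of the vertices, as cases (A) and (B).

\section{The key lemma}\label{sec:degree}

We use the Brouwer degree of continuous maps from open subsets of $\R^3$ to $\R^3$ with compact zero set. The lemma provides a comparison field that points into $M$ on prescribed facets and out of $M$ on the others.

\begin{lem}\label{lem:degree}
Let $\A$ be the empty set, the set of all vertex facets, or the set of all face facets. There is a continuous map $y:\BB\to\R^3$ such that
\begin{itemize}
\item[(i)] for each facet $G$ and each $q\in G\cap\BB$, the number $y(q)\cdot\nu_G(q)$ is negative if $G\in\A$ and positive otherwise;
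\item[(ii)] $y(p)\to e$ as $p$ tends to a vertex $e$ of $M$;
\item[(iii)] every continuous map $g:M'\to\R^3$ with the following three properties has a zero:
\begin{itemize}
\item[(a)] in case (A), eventually $g(p)\cdot\nu$ has the sign of $y(q)\cdot\nu$;
\item[(b)] in case (B), eventually $g(p)\cdot e_p>0$;
\item[(c)] $g(q)$ is not a negative multiple of $y(q)$ for any $q\in M'\setminus D$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
For a facet $G$, let $H_G$ consist of the points of $\BB$ on or beyond the plane of $G$. The sets $H_G$ with $G\in\A$ are pairwise disjoint, because their caps form a packing. For each $G\in\A$ choose $c_G\in\BB$ strictly beyond the plane of $G$, but strictly on the inner side of the planes of all other facets. Let $C$ be the convex hull of $o$ and these points. By Tietze's theorem there is a continuous map $c:\BB\to C$ that equals $c_G$ on $H_G$ for every $G\in\A$. Put
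\[
y(p)=-T_p(c(p))=\frac{A_p(p-c(p))}{1-p\cdot c(p)} .
\]
For $q\in G\cap\BB$, the point $c(q)$ lies strictly beyond the plane of $G$ if $G\in\A$, and strictly on its inner side otherwise. This gives (i), and \eqref{eq:collapse} gives (ii).

Since $A_p$ is positive definite, $y$ has the same degree on $D$ as $p-c(p)$. On $\BB$ the latter map has degree $1$, as the zeros of the homotopy $p-sc(p)$, $0\le s\le1$, stay in $C$. Its zeros outside $D$ are exactly the points $c_G$, and near each of them it is a translation. Therefore
\[
\deg(y,D)=1-|\A|\ne0 .
\]

Suppose that $g$ satisfies (a)--(c) and has no zero. Then every point of $\bd M$ has a neighborhood in which the segment $[g(p),y(p)]$ misses $o$ for all $p\in D$. This follows from (a) on $V_i\cap\BB$, from (b) and (ii) at the vertices, and from (c) and continuity elsewhere. So the zeros of the linear homotopy from $y$ to $g$ stay in a compact subset of $D$. Thus $\deg(g,D)\neq0$, a contradiction.
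\end{proof}

Note that (c) holds at a point $q$ of a face facet $G$ whenever $g(q)\cdot\nu_G(q)$ is zero or has the sign of $y(q)\cdot\nu_G(q)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The centers $\cc$, $\cm_0$, $\cm_1$ and $\cm_2$}\label{subsec:cm}

Each of these centers lies in the polyhedron. Hence $g(q)\cdot\nu_G(q)\le0$ on every face facet $G$. To study $\cm_k$, we triangulate the $k$-skeleton without adding vertices.

\emph{Case (A).} We claim that $g(p)\cdot\nu\to\infty$ for $g=\cc,\cm_0,\cm_1,\cm_2,\cm_3$. The simplices not containing $x_1$ stay bounded, and the centroids of the others have $\nu$-coordinates tending to $\infty$. The total measure of the latter simplices is bounded away from $0$. Indeed, for $k=0$ it is $1$, and for $k\ge1$ it tends to infinity, because $P_p$ contains $x_1$ and a fixed ball inside $T_q(M)$. This proves the claim for $\cm_k$.

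Since $\cc(p)\in P_p$, we can write $\cc(p)=sx_1+O(1)$ with $0\le s\le 1$. The smallest enclosing ball contains $x_1$ and has radius at most $|x_1|/2+O(1)$, so $s\ge\frac12-o(1)$. This proves the claim for $\cc$.

\emph{Case (B).} Call $x\cdot e_p$ the \emph{height} of $x$, and put $\ell=t_1+t_2$. The vertices $x_1,x_2$ have height $1$. All the others converge to the same point $-e$, and their heights tend to $-1$.
\begin{itemize}
\item For $i\ge3$, eventually
\[
(x_i-x_1)\cdot(x_i-x_2)=|x_i-e_p|^2+(t_2-t_1)\,u\cdot x_i-t_1t_2<0 .
\]
Then the ball with diameter $[x_1,x_2]$ contains $P_p$, so $\cc(p)$ has height $1$.
\item The edge $[x_1,x_2]$ contributes $\ell$ to the integral of the height over the $1$-skeleton. Any other edge has length $o(1)$, or has length $O(\ell)$ and a midpoint of height $o(1)$. So $\cm_1(p)$ eventually has positive height.
\item The two triangles containing $[x_1,x_2]$ have area at least $(1-o(1))\ell$, and the heights of their centroids tend to $\frac13$. Any other triangle has a side of length $o(1)$, and hence area $o(\ell)$. So $\cm_2(p)$ eventually has positive height.
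\item The height of $\cm_0(p)$ tends to $(4-n)/n$.
\end{itemize}

Thus Lemma~\ref{lem:degree} applies to $\cc$, $\cm_1$ and $\cm_2$, with $\A$ the set of face facets. If $n\ge5$, it applies to $-\cm_0$, with $\A$ the set of vertex facets. If $n=4$, then $P$ is M\"obius equivalent to the regular Koebe tetrahedron, for which $\cm_0=o$. This proves (I).

\subsection{The incenter}

Apply the result for $\cc$ to $P^*$. We obtain $p\in M\cap\BB$, lying in no face facet of $P$, such that $\cc(T_p(P^*))=o$. Write the vertices of $T_p(P^*)$ as $f_j/d_j$, with $|f_j|=1$ and $d_j>0$. Then
\[
T_p(P)=\{x: x\cdot f_j\le d_j\text{ for all }j\}.
\]
The center of the smallest enclosing ball lies in the convex hull of the vertices farthest from it. So $o$ is a convex combination of those $f_j$ for which $d_j$ takes its least value $d$. For any $x$, one of these satisfies $x\cdot f_j\ge0$, so a ball in $T_p(P)$ with center $x$ has radius at most $d$. Hence $o\in\IC(T_p(P))$. Finally, $v_i$ goes to infinity only if $p\in V_i$, and this holds for at most one $i$. This proves (II).

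\subsection{Points of the Euler line}

Let $P$ be simplicial, and put $g_\lambda=\lambda\cm_3+(1-\lambda)\ccm$ for $0\le\lambda<1$. We first treat cases (A) and (B).

\begin{lem}\label{lem:euler}
In case (A), $\ccm(p)\cdot\nu\to\infty$. In case (B), $\cm_3(p)\cdot e_p\to0$, and eventually $\ccm(p)\cdot e_p\ge t_1t_2/13$.
\end{lem}

\begin{proof}
(A) Cone the faces not containing $x_1$ from $x_1$. Such a face converges to a nondegenerate triangle whose plane is not parallel to $\nu$. The circumcenter of its cone has the form $b+sf$, where $b=O(1)$ is the circumcenter of the face and $f$ is its unit normal. This point is equidistant from $x_1$ and a vertex $x_i$ of the face, so
\[
2s\,f\cdot(x_1-x_i)=|x_1|^2+O(|x_1|).
\]
Hence $s\,f\cdot\nu\sim|x_1|/2$ for every cone, and the claim follows.

(B) Use coordinates $\xi,\eta,\zeta$ along $u$, $e_p\times u$ and $e_p$. Let $x_1x_2x_3$ and $x_1x_2x_4$ be the faces containing $e_p$. Since $o\in P_p$, their outer normals have $\zeta\ge0$. By \eqref{eq:collapse}, the caps of all other faces shrink to $-e$, so their outer normals eventually have $\zeta<0$. Call these the \emph{lower} faces. The projection of $P_p$ to the $\xi\eta$-plane is covered once by the first two faces and once by the lower faces. In particular, $P_p$ has width $w=|\eta(x_3)-\eta(x_4)|$ in the $\eta$-direction, and its projection has area $S=w\ell/2$, where $\ell=t_1+t_2$.

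Divide $\xi$ by $\ell$ and $\eta$ by $w$. Every subsequential limit of the rescaled polyhedra is a tetrahedron with one edge at height $1$ and the opposite edge at height $-1$. Its centroid has height $0$, so $\cm_3(p)\cdot e_p\to0$.

For $j=1,2$, let $S_j$ be the projected area of the lower faces containing $x_j$. These faces form a fan over a path from $x_3$ to $x_4$, whose vertices satisfy $\xi=o(1)$ and $|\eta|\le w$. Summing the areas of the triangles gives $S_j=w(t_j+o(1))/2$. Also $S\ge S_1+S_2$. Since $\phi(x_i)=t_i^2$, formula \eqref{eq:ccm} yields
\begin{align*}
2\vol(P_p)\,\ccm(p)\cdot e_p
&\ge\tfrac13\bigl((t_1^2+t_2^2)S-t_1^2S_1-t_2^2S_2\bigr)-o(S)\\
&\ge\tfrac13(t_1^2S_2+t_2^2S_1)-o(S)=\bigl(\tfrac13+o(1)\bigr)t_1t_2S .
\end{align*}
It remains to note that $\vol(P_p)\le(2+o(1))S$.
\end{proof}

By this lemma and Subsection~\ref{subsec:cm}, every $g_\lambda$ satisfies (a) and (b) of Lemma~\ref{lem:degree}, both when $\A$ is empty and when $\A$ is the set of face facets. Only (c) remains.

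Let $q$ lie in the relative interior of a face facet $G$. Let $F=x_1x_2x_3$ be the corresponding face of $P_q$, and let $z=-\nu_G(q)$. As $o\in F$, the cap of $F$ is a hemisphere. All other face caps lie in the opposite hemisphere, so the outer normals of their faces have positive $z$-coordinate. Hence the other faces form the graph of a function $h\ge0$ over $F$. With $\psi(x)=\phi(x)-\phi(x+h(x)z)$, formula \eqref{eq:ccm} gives
\begin{equation}\label{eq:face}
2\vol(P_q)\,g_\lambda(q)\cdot z=\lambda\int_Fh^2-(1-\lambda)\int_F\psi .
\end{equation}
Both $h$ and $\psi$ are affine on the projection of each face, and vanish at $x_1,x_2,x_3$. Let $h_i,\psi_i$ be their values at the projection of $x_i$, for $i\ge4$.

To compute these values, equip $\R^4$ with the form $[(x,s),(x',s')]=x\cdot x'-ss'$, and put $X_i=(x_i,1)/t_i$. Then $[X_i,X_i]=1$. Since the vertex caps form a packing, $[X_i,X_j]\le-1$ for $i\ne j$, with equality for adjacent vertices. For $i\ge4$ write
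\[
X_i=\alpha_1X_1+\alpha_2X_2+\alpha_3X_3+\delta\,(z,0).
\]
The projection of $x_i$ has barycentric coordinates $\alpha_jt_i/t_j$ in $F$. Thus $\alpha_j\ge0$, $\delta>0$, $\sum_j\alpha_j/t_j=1/t_i$, and
\begin{equation}\label{eq:values}
h_i=\delta t_i,\qquad \psi_i=t_i\sum_{j=1}^3\alpha_jt_j-t_i^2 .
\end{equation}

\emph{The range $0\le\lambda\le\frac23$.} Put $\sigma=\alpha_1+\alpha_2+\alpha_3$. Adding the inequalities $[X_i,X_j]\le-1$ for $j=1,2,3$ gives $\sigma\ge3$. The equation $[X_i,X_i]=1$ gives $\delta^2=1+\sigma^2-2\sum_j\alpha_j^2\le1+\sigma^2/3$. By the Cauchy--Schwarz inequality,
\[
\frac{\psi_i}{t_i^2}=\Bigl(\sum_j\alpha_jt_j\Bigr)\Bigl(\sum_j\frac{\alpha_j}{t_j}\Bigr)-1
\ge\sigma^2-1\ge2+\frac{2\sigma^2}{3}\ge2\delta^2 .
\]
So $\psi_i\ge2h_i^2$. As $h^2$ is convex on each projected face, $\psi\ge2h^2$ on all of $F$. Now \eqref{eq:face} shows that $g_\lambda(q)\cdot\nu_G(q)\ge0$, and Lemma~\ref{lem:degree} applies with $\A=\emptyset$.

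\emph{The range near $1$.} Let $\A$ be the set of face facets, so that $y(q)\cdot z>0$. By compactness it suffices to show the following: each point $q_0$ of a face facet $G$ has a neighborhood in which (c) holds on $G\cap M'$ for all $\lambda$ sufficiently close to $1$.

If $q_0$ is in the relative interior of $G$, this follows from $\cm_3(q_0)\cdot z>0$ and continuity. If $q_0$ lies in some $V_i\cap\BB$, then $\cm_3$, $\ccm$ and $y$ all have positive $\nu$-coordinate near $q_0$, which suffices.

Finally, let $q_0=e$ be the tangency point of $[v_1,v_2]$, and let $q\to e$. The coefficients $\alpha_j,\delta$ do not depend on $q$, since by \eqref{eq:T} the products $[X_i,X_j]$ do not. By \eqref{eq:values} and Lemma~\ref{lem:shape}, we have $h_i\asymp\eps$ and $\psi_i=O(\eps(t_1+t_2))=O(t_1t_2h_i^2)$. On a projected face, the mean of $h^2$ is at least one sixth of the sum of its values at the vertices. Hence
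\[
\int_F\psi=O(t_1t_2)\int_Fh^2 .
\]
Suppose that $\lambda\ge\frac12$ and that $g_\lambda(q)$ is a negative multiple of $y(q)$. Then $g_\lambda(q)\cdot e_q<0$ by (ii), so Lemma~\ref{lem:euler} gives $(1-\lambda)t_1t_2=o(1)$, uniformly in $\lambda$. For $q$ close enough to $e$, formula \eqref{eq:face} then yields $g_\lambda(q)\cdot z>0$. This contradicts $y(q)\cdot z>0$, and completes the proof of (III). \qed

\section{Concluding remarks and open questions}\label{sec:remarks}

\begin{rem}\label{rem:pyramid}
No bounded Koebe square pyramid $P$ satisfies $o\in\IC(P)$.
\end{rem}

\begin{proof}
Suppose otherwise. Let the faces lie in the planes $x\cdot f_j=d_j>0$, where $f_j$ is the outer unit normal, $j=0$ is the base, and $j=1,\dots,4$ are the lateral faces in cyclic order. M\"obius transformations act linearly on the vectors $Y_j=(f_j,d_j)/\sqrt{1-d_j^2}$. Therefore the relation
\[
Y_1+Y_3=Y_2+Y_4,
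\]
which holds for the regular pyramid by symmetry, holds for $P$.

As $o$ is an incenter, it lies in the convex hull of the normals of the faces nearest to it. These faces have no common vertex $x$, since otherwise $x\cdot f_j>0$ for all of them. So they include the base and two opposite lateral faces. The last coordinate of the relation now forces all five $d_j$ to be equal.

Consequently $w:=f_1+f_3=f_2+f_4$, and $f_i\cdot f_j$ has the same value $\kappa$ for all pairs of adjacent faces. The apex has positive inner product with $w$, so $w\neq o$ and $4\kappa=|w|^2>0$. But then $f_j\cdot w=2\kappa>0$ for all five $j$, and $P$ is unbounded.
\end{proof}

\begin{rem}\label{rem:tetra}
Consider the Koebe tetrahedron with vertices $(2,0,0)$, $(-1,\pm\sqrt3,0)$ and $(0,0,2/\sqrt3)$. The origin is the center of its base, and
\[
\ccm=\Bigl(0,0,-\tfrac{2}{\sqrt3}\Bigr),\qquad \cm_3=\Bigl(0,0,\tfrac1{2\sqrt3}\Bigr).
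\]
Thus the field $\ccm$ points out of $M$ at this point of a face facet, and one of its integral curves ends there. This violates condition (ii) of \cite[Lemma 1]{Langi}, on which Subsections 5.4 and 5.5 of that paper rely.

The example also shows where our method stops. At this point $g_\lambda$ points outward for $\lambda<\frac45$ and inward for $\lambda>\frac45$. In general, if $P$ has $m$ faces, our comparison fields have degree $1$ in the first range of (III) and $1-m$ in the second. Zeros must therefore cross the face facets as $\lambda$ grows, and we cannot exclude that the degree is $0$ for some intermediate values.
\end{rem}

\begin{prob}
Does the conclusion of Theorem~\ref{thm:main}(III) hold for $\frac23<\lambda<\lambda_P$?
\end{prob}

\end{document}
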